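# The Null Distribution of the CD Statistic for Common Correlated Effects Residuals in the Optimal Range log N = o(T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the null distribution of Pesaran's CD statistic computed from Common Correlated Effects (CCE) residuals. Juodis and Reese (2022) expand this statistic for known slopes. Their remainder bound is small only when $\sqrt N\ll T\ll N^2$, and their leading term degenerates under homoscedasticity. We show that in their model, with estimated slopes, the statistic is asymptotically normal with explicit centring and scale whenever $N,T\to\infty$ and $\log N=o(T)$. This range cannot be enlarged. One formula covers heteroscedastic, homoscedastic and intermediate designs, and it contains a skewness bias that earlier expansions omit. We also treat regressions with more averages than factors, and we construct a feasible statistic that is standard normal without requiring heteroscedasticity.

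## 1 Introduction

After fitting a panel regression with latent factors, researchers often ask whether any cross-section correlation is left. The usual diagnostic is the CD statistic of Pesaran (2004, 2015), frequently applied to residuals of the CCE estimator of Pesaran (2006). Juodis and Reese (2022), henceforth JR, showed that estimating the factors shifts this statistic by a term of order $\sqrt T$.

Their main result (Theorem 2) expands $CD$ with a remainder stated to be of order
$$R_{N,T}=N^{-1/2}\vee T^{-1/2}\vee \sqrt T/N\vee \sqrt N/T .$$
It takes the slopes as known and requires exactly as many averages as factors. Under homoscedasticity it yields no limit distribution. JR also propose a randomly weighted statistic for $T=o(N^2)$, at some cost in power.

The closest later work is Pesaran and Xie (2021). They obtain a feasible bias-corrected statistic, and its local power, using principal components. Their theorem requires $N/T$ to converge to a positive constant, sub-exponential tails, a known number of factors, and a condition that excludes degeneracy.

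We prove the following.

1. In the model of JR, with estimated slopes and no additional moments, $CD$ is asymptotically normal whenever $\log N=o(T)$. There is no upper bound on $T$. Outside this range the conclusion fails for some admissible error distribution.
2. The same theorem gives the limit distribution under homoscedasticity and along sequences that approach it.
3. Without an intercept, skewed errors add a bias of order $N/T^{3/2}$. This bias can diverge while $R_{N,T}\to0$.
4. The theorem extends to more averages than factors if the errors are symmetric or $N=o(T^2)$.
5. A feasible version of $CD$ is standard normal when $T=o(N^2)$, the loadings are bounded and the skewness bias is negligible. It needs neither the number of factors nor heteroscedasticity.

We treat $CD$ as the squared length of a sum of $N$ unit vectors in $\mathbb R^T$. Martingale arguments for such sums are standard in work on high-dimensional sign tests (Paindaveine and Verdebout, 2016), where estimated nuisance parameters are known to create bias (Zou et al., 2014). To handle the dependence created by the averages, we use a leave-one-out variance bound of the kind found in Devroye and Wagner (1979).

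Section 2 describes the testing problem and Section 3 gives the limit theory. Section 4 constructs the feasible statistic, and Section 5 concludes. Proofs are in the Appendix.

**Notation.** $P_A$ is the orthogonal projection on the columns of $A$, and $M_A=I-P_A$. The norm $\|\cdot\|$ is Euclidean or Frobenius. A bar denotes an average over $i$, $\iota$ is a vector of ones, and $\mathbf e=(1,0,\dots,0)'$.

## 2 The testing problem

For $i=1,\dots,N$, let
$$y_i=X_i\beta+D\mathbf d_i+F\lambda_i+\varepsilon_i,\qquad X_i=D\mathbf D_i+F\Lambda_i+E_i .$$
Here $X_i$ is $T\times m$, $F$ is a $T\times r$ matrix of latent factors, and $D$ is an observed $T\times q$ matrix of full column rank. The integers $m,r,q\ge0$ are fixed. JR consider $q=0$.

Put $\hat M=M_{[D,\bar y,\bar X]}$ and $n=T-q-m-1$. The pooled CCE estimator $\hat\beta$ minimises $\sum_i\|\hat M(y_i-X_i\beta)\|^2$ over $\beta$. Define
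$$\hat\varepsilon_i=\hat M(y_i-X_i\hat\beta),\qquad \hat s_i^2=\|\hat\varepsilon_i\|^2/n,\qquad \hat\rho_{ij}=\hat\varepsilon_i'\hat\varepsilon_j/(n\hat s_i\hat s_j),$$
with the convention $0/0=0$. The CD statistic is
$$CD=\sqrt{\frac{2T}{N(N-1)}}\sum_{j<i}\hat\rho_{ij}=k_{NT}(Q-1),$$
where
$$k_{NT}=\sqrt{\frac{NT}{2(N-1)}},\qquad Q=\frac1{Nn}\Big\|\sum_i\frac{\hat\varepsilon_i}{\hat s_i}\Big\|^2 .$$

If $D$ contains an intercept, the $\hat\rho_{ij}$ are ordinary sample correlations. If $q=0$, they are the uncentred correlations analysed in the proof of JR's Theorem 2. We do not treat residuals that are demeaned only after a regression without intercept.

### 2.1 Heuristic discussion of the main result

As JR observe, CCE residuals sum to zero over $i$. Any constant can therefore be subtracted from the weights $1/\hat s_i$, so $Q$ is driven by their dispersion. This dispersion has three sources: heteroscedasticity, effects of order $1/N$ from the averages, and sampling noise of order $T^{-1/2}$. Under homoscedasticity only the last two remain, and neither can be treated as a remainder.

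With skewed errors, the noise in $\hat s_i$ is also correlated with $\varepsilon_i$. All normalised residuals then share a small nonzero mean, which accumulates over the $N$ units.

These effects are what restrict the relative size of $N$ and $T$ in a first-order expansion. We keep the finite-$N$ covariances and the finite-$T$ mean exact, and expand only around them.

## 3 Asymptotic results

### 3.1 Assumptions and population residuals

Since $D$ is projected out, we set its coefficients to zero and normalise $D'F=0$ and $F'F=TI_r$. Write
$$Z_i=[y_i-X_i\beta,\;X_i]=FC_i+U_i,\qquad C_i=[\lambda_i,\Lambda_i],\qquad U_i=[\varepsilon_i,E_i].$$
The matrices $D$, $F$, $C_i$ and the error variances are non-random and may change with $(N,T)$. All bounds are uniform in $i,t,N,T$.

**Assumption 1 (Errors).**

1. $\varepsilon_{it}=\sigma_i\eta_{it}$, where the $\eta_{it}$ are i.i.d. from a fixed law with mean zero, unit variance and finite eighth moment. The $\sigma_i$ are bounded and bounded away from zero.
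2. The rows of $E_1,\dots,E_N$ are independent of each other and of the $\eta_{it}$. They have mean zero and bounded eighth moments. The rows of $E_i$ share a covariance matrix whose eigenvalues are bounded away from zero.

**Assumption 2 (Loadings).** $N^{-1}\sum_i\|C_i\|^4$ is bounded, and the eigenvalues of $\bar C\bar C'$ are bounded away from zero. In particular, $r\le m+1$.

Let $\Sigma_i$ be the covariance matrix of a row of $U_i$, and put $\mu_3=\mathbb E\eta_{it}^3$ and $\kappa=\operatorname{Var}(\eta_{it}^2)$. Running CCE with expected cross-products in place of sample ones gives population residuals $v_i$:
$$G_i=(\mathbb E\bar Z'\bar Z)^{-1}\mathbb E\bar Z'Z_i,\qquad V_i=Z_i-\bar ZG_i,\qquad b=\arg\min_{a:\,a_1=1}\sum_i\mathbb E\|V_ia\|^2,\qquad v_i=V_ib .$$
Their variances and correlations define
$$s_i^2=\frac{\mathbb E\|v_i\|^2}{T},\qquad \varrho_i=\sum_{j=1}^N\frac{\mathbb Ev_i'v_j}{Ts_is_j},\qquad \omega=\frac1N\sum_i\varrho_i,\qquad \omega_T=\omega+\frac\kappa{4T}.$$
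Thus $\omega$ is the population value of $Q$. It has the same order as the cross-section variance of the $s_i$ (Lemma 1). Our results also hold when $\beta$ is known, with $b=\mathbf e$.

**Assumption 3 (Scales).**

1. $\max_i(s_i^2-\overline{s^2})^2=o\big(N/T+\sum_j(s_j^2-\overline{s^2})^2\big)$.
2. $\kappa+\omega$ is bounded away from zero.

**Assumption 4.** At least one of the following holds: (a) $r=m+1$; (b) $\eta_{it}$ is symmetrically distributed; (c) $N=o(T^2)$.

**Remark 1.** These assumptions cover the model of JR, except when $\sigma_i$ is constant and $\eta_{it}=\pm1$. In their setting $r=m+1$ and $(C_i,\sigma_i)$ is i.i.d. with four moments. The covariance of the rows of $E_i$ does not depend on $i$, and $F'F/T$ has a positive definite limit before normalisation.

Only Assumption 3.1 needs an argument. It is immediate if $\operatorname{Var}(\sigma_i)>0$. Otherwise $s_i^2-\overline{s^2}$ is a quadratic polynomial in $C_i$, so it equals $a'\mathbf p_i$, where the $\mathbf p_i$ are i.i.d. vectors of monomials with a finite, nonsingular second moment matrix. Uniformly in $a$,
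$$\frac{\max_i(a'\mathbf p_i)^2}{\sum_j(a'\mathbf p_j)^2}\le\frac{\max_i\|\mathbf p_i\|^2}{\lambda_{\min}(\sum_j\mathbf p_j\mathbf p_j')}\to0\quad\text{a.s.}$$
Our theorems therefore apply conditionally on the design. Passing to almost surely convergent subsequences shows that they also hold unconditionally.

### 3.2 The limit distribution

Let $P_0=P_{[D,F]}$, $M_0=I-P_0$ and $\bar f=F'\iota/T$. The effect of skewness is measured by
$$\mu=\mathbb E\frac{M_0\eta_i}{\|M_0\eta_i\|},\qquad B=N\|\mu\|^2,\qquad \nu=\mu_3^2\,\frac{\iota'M_0\iota}{T}.$$
We also need
$$\gamma=\frac1N\sum_i\frac{G_ib}{s_i},\qquad \alpha_i=\frac b{s_i}-\gamma,\qquad h=\frac1N\sum_i\Sigma_i\alpha_i,\qquad \ell=\sum_iC_i\alpha_i,$$
$$\chi=2h'\gamma-\mu_3\ell'\bar f-\frac\kappa N\sum_i\sigma_i\alpha_{i1},$$
where $\alpha_{i1}$ is the first entry of $\alpha_i$.

**Theorem 1.** *Let Assumptions 1–4 hold, and let $N,T\to\infty$ with $\log N=o(T)$. Then*
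$$\frac{CD-k_{NT}\,(\omega_T+\chi/T+B-1)}{k_{NT}\sqrt\Omega}\ \xrightarrow{d}\ N(0,1),$$
*where*
$$\Omega=\frac{2\omega_T^2+4B\omega_T}{T}+\frac{\kappa}{NT}\Big(\overline{\varrho^2}+\frac\kappa{8T}\Big)+\frac{\nu(B+2\omega_T)}{T^2}.$$

If the errors are symmetric and $\omega$ is bounded away from zero, this reduces to $\{CD+k_{NT}(1-\omega)\}/\omega\to_d N(0,1)$. The terms containing $\kappa$ and $\chi$ matter near homoscedasticity. The only growth condition needed when $r=m+1$ is optimal.

**Proposition 1.** *Let $N,T\to\infty$ with $\log N\ge cT$ for some $c>0$. There is a model with symmetric errors and $r=m+1$ that satisfies Assumptions 1–4, and in which the ratio in Theorem 1 tends to $+\infty$ in probability.*

### 3.3 Two consequences

Let $q=0$ and $r=m+1$. The three explicit terms in Theorem 2 of JR add up to
$$CD^{JR}=\frac{k_{NT}}{NT}\Big(\Big\|\sum_iU_i\alpha_i^0\Big\|^2-\sum_i\|\eta_i\|^2\Big),\qquad \alpha_i^0=\frac{\mathbf e}{\sigma_i}-\bar C^{-1}\frac1N\sum_j\frac{\lambda_j}{\sigma_j}.$$
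Put $\omega^0=N^{-1}\sum_i\alpha_i^{0\prime}\Sigma_i\alpha_i^0$.

**Corollary 1.** *Let the conditions of Theorem 1 hold.*

*(a) In general $B=N(\nu+o(1))/(4T^2)$. For symmetric errors $B=0$. If $D$ contains an intercept and $\sum_t(P_0)_{tt}^2=O(1/T)$, then $B=O(N/T^4)$.*

*(b) If $q=0$ and $r=m+1$, then $\omega-\omega^0=O(1/N)$ and*
$$CD-CD^{JR}=k_{NT}(\omega-\omega^0)+k_{NT}B\,(1+o_P(1))+o_P(1).$$

For symmetric errors, the JR expansion therefore has a vanishing remainder whenever $T=o(N^2)$ and $\log N=o(T)$. This remains true with estimated slopes, as JR conjectured.

For skewed errors and mean-zero factors, the remainder contains a term asymptotic to $\mu_3^2N/(4\sqrt2\,T^{3/2})$. At $N=T^{7/4}$ this term diverges although $R_{N,T}\to0$. The bound $O_P(R_{N,T})$ thus needs correcting for the uncentred statistic. The missing term comes from the product of the estimation errors in $\hat s_i$ and $\hat s_j$.

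**Corollary 2.** *Under the conditions of Theorem 1, let $\sigma_i=\sigma$ for all $i$, let the errors be symmetric, and let $T=o(N^{3/2})$. Then*
$$\Big(\frac2N+\frac2T\Big)^{-1/2}\Big\{\frac{4T}{\kappa}\Big(1+\frac{CD}{k_{NT}}\Big)-1\Big\}\xrightarrow{d}N(0,1).$$

For normal errors the implied centre of $CD$ is $-k_{NT}(1-1/(2T))$. At $(N,T)=(25,25)$, $(25,200)$, $(200,25)$ and $(200,200)$, it equals $-3.54$, $-10.18$, $-3.47$ and $-10.00$. The simulated means that JR report for their nearly homoscedastic design (Table 1, Part B, $c_\sigma=0.1$) are $-3.53$, $-10.18$, $-3.46$ and $-10.00$.

## 4 Restoring standard normal inference

Regress $N^{-1}\sum_i(y_i-X_i\hat\beta)/\hat s_i$ on $[D,\bar y,\bar X]$, and let $\hat\gamma$ be the coefficient vector on $[\bar y,\bar X]$. Define
$$\hat\omega=\frac1{Nn}\sum_i\Big\|\frac{\hat\varepsilon_i}{\hat s_i}-\Big(1-\frac1T\Big)\hat M[y_i,X_i]\hat\gamma\Big\|^2,\qquad CD_S=\frac{CD+k_{NT}(1-\hat\omega)}{\hat\omega}.$$

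The form of $CD_S$ is that of the analytic corrections of JR and of Pesaran and Xie. The difference lies in $\hat\omega$. It uses no estimate of $r$, and it reproduces the random part of the bias near homoscedasticity. The factor $1-1/T$ accounts for the effect of the averages on $\hat s_i$, which matters when $\omega$ is of order $1/T$.

**Theorem 2.** *In addition to the conditions of Theorem 1, suppose that $\max_i\|C_i\|$ is bounded, $T=o(N^2)$ and $\sqrt TB=o(\omega_T)$. Then $CD_S\to_dN(0,1)$.*

By Corollary 1, the condition on $B$ always holds for symmetric errors. With an intercept and the leverage condition stated there, it holds if $N=o(T^{7/2}\omega_T)$. That includes $N=o(T^{5/2})$ for every admissible variance pattern.

## 5 Conclusion

In the model of JR, the CD statistic has a normal limit throughout the range $\log N=o(T)$, and this range is optimal. Homoscedasticity changes the centring and the scale but does not destroy normality.

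Two extensions are proved in narrower ranges, which we do not claim to be optimal. Surplus averages combined with asymmetric errors require $N=o(T^2)$. The feasible statistic requires $T=o(N^2)$ and a negligible skewness bias. We have not studied power or serially correlated errors.

## Appendix: Proofs

### A.1 Notation

Except in the proof of Proposition 1, the conditions of Theorem 1 are in force. We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $i,N,T$, and $Y=O_{L^p}(a)$ for $(\mathbb E\|Y\|^p)^{1/p}\lesssim a$. The operator $\mathbb E_i$ integrates out $U_i$ only.

Routine moment bounds use the Hölder and Marcinkiewicz–Zygmund inequalities. For example, $a'U_i=O_{L^8}(\|a\|)$ for non-random $a$, and $U_i'U_i-T\Sigma_i=O_{L^4}(\sqrt T)$. For scalar $Y$, Bessel's inequality gives $\|\mathbb E_i[\eta_iY]\|^2\le\mathbb E_iY^2$.

**Population quantities.** Put
$$c_i=1+\|C_i\|,\quad w_i=1/s_i,\quad g_i=G_ib,\quad L_i=C_i-\bar CG_i,\quad \Psi_i=\mathbb EV_i'V_i/T .$$
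Then $V_i=U_i-\bar UG_i+FL_i$. Let $A=\bar C'(\bar C\bar C')^{-1}$, and let the columns of $K$ be an orthonormal basis of $\ker\bar C$.

**Rates.** Define
$$d^2=\frac1T+\frac1N\sum_i(w_i-\bar w)^2,\qquad d_i=\|\alpha_i\|+\frac1{\sqrt T},\qquad \tau_i=\frac1T+\frac{c_i}{\sqrt{NT}},$$
$$\Delta=\frac1{\sqrt T}+\frac{\max_ic_i}{\sqrt N},\qquad \vartheta=1+\sqrt Nd,\qquad \mu_N=N\sqrt n\,\mu,\qquad \Theta=\sqrt{NT}\,d+\|\mu_N\|.$$
Since $\max_ic_i\lesssim N^{1/4}$, we have $\Delta\to0$. The symbol $\mathfrak n$ denotes any quantity whose norm is $O_P(\Delta)+o_P(\sqrt Nd)$. We often use
$$\sqrt{N/T}\le\sqrt Nd,\qquad \vartheta\le\Delta\sqrt{NT}d,\qquad \Delta\vartheta=\mathfrak n=o_P(\vartheta),\qquad \sum_i\tau_i^2\lesssim\frac{\vartheta^2}T,\qquad \max_i\tau_i\le\frac\Delta{\sqrt T}.$$

**The estimated projection.** Let $D_0$ be an orthonormal basis of the columns of $D$, and put $f=F/\sqrt T$. Define
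$$x=\sqrt{N/T}\,\bar U,\qquad x_i=x-U_i/\sqrt{NT},\qquad H(x)=[D_0,\ f+N^{-1/2}xA,\ xK].$$
Write $H=H(x)$ and $H_i=H(x_i)$. Since $H=[D_0,\ T^{-1/2}\bar ZA,\ \sqrt{N/T}\bar ZK]$, we have $\hat M=I-P_H$.

Both $x$ and $x_i$ are $O_{L^8}(1)$. The matrices $D_0'x$, $f'x$ and $x'x-\bar\Sigma$ are $O_{L^4}(T^{-1/2})$. Hence
$$H'H=\operatorname{diag}(I_{q+r},K'\bar\Sigma K)+O_P(N^{-1/2}+T^{-1/2}).\tag{1}$$
Also $\max_i\|x-x_i\|=O_P(N^{-3/8})$. For a small constant $c_*>0$, let $\mathcal G$ be the event that all singular values of $H,H_1,\dots,H_N$ lie in $[c_*,1/c_*]$. Then $P(\mathcal G)\to1$. On $\mathcal G$, the coefficient on $\bar Z$ in a regression of a vector $\mathsf v$ on $[D,\bar Z]$ is
$$\operatorname{coef}(\mathsf v)=\sqrt{N/T}\,[0,\ N^{-1/2}A,\ K]\,(H'H)^{-1}H'\mathsf v.\tag{2}$$

Define $\Pi(x)$ by multiplying $P_{H(x)}$ by a Lipschitz cutoff of the smallest singular value of $H(x)$, equal to 0 below $c_*/2$ and 1 above $c_*$. The map $\Pi$ is bounded and Lipschitz, and its values have bounded rank. Put $\Pi_i=\Pi(x_i)$, which does not depend on $U_i$. On $\mathcal G$ we have $\Pi_i=P_{H_i}$ and $\operatorname{tr}\Pi_i=T-n$.

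**The estimated weights.** Let $\psi$ be smooth and bounded, with bounded derivatives, and let $\psi(t)=t^{-1/2}$ for $t\ge t_0$. The constant $t_0\in(0,1/2)$ is chosen small enough for the applications of Lemma 4. Define
$$u_i=\frac{\|\eta_i\|^2-T}n,\qquad \pi_i(P)=\frac{\eta_i'P\eta_i-\operatorname{tr}P}n,\qquad J(P)=\mathbb E[\eta_i\,\psi(1+u_i-\pi_i(P))],$$
where $P$ is held fixed in the expectation. Put
$$\theta=\mathbb E\psi(1+u_i)-1,\qquad \phi_i=\psi(1+u_i)-1-\theta,\qquad \zeta_i=\frac{\eta_i'x_ig_i}{\sigma_i\sqrt{NT}},$$
$$\delta_i=\psi(1+u_i-\pi_i(\Pi_i))-\psi(1+u_i)+\zeta_i .$$

**Leading terms.** With $\gamma^*=\gamma+\mu_3A\bar f/2$, let
$$a_i=\alpha_i+\frac{\gamma^*}T+\frac{\phi_i}{\sigma_i}\mathbf e,\qquad \xi_i=U_ia_i-J(0),\qquad \Xi=\sum_i\xi_i,\qquad z=\sum_i\frac{\phi_ig_i}{\sigma_i},$$
$$R_i=\eta_i\delta_i-\mathbb E_i[\eta_i\delta_i],\qquad R=\sum_iR_i .$$
The $\xi_i$ are independent and centred. Since $\phi_i=O_{L^4}(T^{-1/2})$, for non-random $a$ we have
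$$a'\xi_i=O_{L^{8/3}}(d_i\|a\|),\qquad \xi_i=O_{L^{8/3}}(\sqrt Td_i),\qquad z=O_{L^2}(\sqrt{N/T}).\tag{3}$$

Lemmas 1–6 are stated and proved in Section A.5.

### A.2 Proof of Theorem 1

**Step 1: the sum of normalised residuals.** Put $\hat w_i=1/\hat s_i$ and $\hat b=(1,(\beta-\hat\beta)')'$. Then $\hat\varepsilon_i=\hat MV_i\hat b$, so
$$NnQ=\|\hat MY\|^2,\qquad Y=\sum_i\hat w_iV_i\hat b .$$
By Lemma 5,
$$\hat w_i=w_i+\frac{\theta+\phi_i+\delta_i}{\sigma_i}+\mathsf r_i,\qquad \sum_i\mathsf r_i^2=O_P(\Delta^2/T),\qquad \hat b-b=O_P((NT)^{-1/2}).\tag{4}$$

Because $\sum_iV_i=0$, we may subtract $\bar w$ from the weights, and $\sum_i(\hat w_i-\bar w)^2=O_P(Nd^2)$. By Lemma 1(d), replacing $\hat b$ by $b$ and deleting the $\mathsf r_i$ changes $Y$ by
$$O_P\big((\sqrt N+\sqrt T)(d+\Delta)/\sqrt T\big)=\mathfrak n .$$
The weights $w_i$ contribute $\sum_iU_i\alpha_i+F\ell$. The term in $\theta$ is
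$$\theta\sum_i(\sigma_i^{-1}-\bar w)v_i=O_P\big(T^{-1/2}(\sqrt Nd+N^{-1/2})\big)=\mathfrak n .$$

For the weights $(\phi_i+\delta_i)/\sigma_i$, use $v_i=\varepsilon_i+U_i(b-\mathbf e)-\bar Ug_i+FL_ib$. By Lemma 1, the part $U_i(b-\mathbf e)$ contributes $O_P((\sqrt N+\sqrt T)\sqrt{N/T}/N)=\mathfrak n$. For non-random $t_i$ with $\|t_i\|\lesssim c_i$, independence and Lemma 3 give
$$\sum_it_i\phi_i=O_P(\sqrt{N/T}),\qquad \sum_it_i\delta_i=O_P(\Delta\sqrt{N/T}+NT^{-3/2}).\tag{5}$$
Thus $FL_ib$ contributes $\mathfrak n$. Since $\bar U=O_P(\sqrt{T/N})$, the part $-\bar Ug_i$ contributes $-\bar Uz+\mathfrak n$. The part $\varepsilon_i$ contributes exactly
$$\sum_i\eta_i(\phi_i+\delta_i)=\sum_i(\eta_i\phi_i-J(0))+R+\sum_iJ(\Pi_i)+\frac1T\sum_i\Big(\bar U-\frac{U_i}N\Big)\frac{g_i}{\sigma_i}.$$
The last sum is $T^{-1}\sum_iU_i\gamma+O_P((NT)^{-1/2})$, because $N^{-1}\sum_ig_i/\sigma_i=\gamma+O(1/N)$. By Lemma 2(d),
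$$\sum_iJ(\Pi_i)=\mu_N+NP_DJ(P_0)+Nff'J(P_0)+\mathfrak n .$$

Now $f=T^{-1/2}(\bar Z-\bar U)A$, and Lemma 2(c) gives
$$j:=T^{-1/2}Af'J(P_0)=-\frac{\mu_3A\bar f}{2T}+o(1/T).$$
Hence $Nff'J(P_0)=N\bar Zj+T^{-1}\sum_iU_i(\gamma^*-\gamma)+\mathfrak n$. Collecting terms,
$$Y=Y^*+NP_DJ(P_0)+N\bar Zj,\qquad Y^*=\Xi+F\ell+\mu_N+R-\bar Uz+\mathfrak n.\tag{6}$$

**Step 2: its squared length.** By (6), $NnQ=\|Y^*\|^2-\|P_HY^*\|^2$. Both $R$ and $\bar Uz$ are $O_P(\vartheta)$, so Lemma 6 gives
$$H'Y^*=H'\mu_N+O_P(\vartheta).\tag{7}$$

Since $P_0\mu_N=0$, we have $\|H'\mu_N\|^2=O_P(\|\mu_N\|^2/T)$. This improves to $O_P(\|\mu_N\|^2/(NT))$ when $r=m+1$, because $K$ is then empty. Lemma 2(c) gives $\|\mu_N\|\lesssim N/\sqrt T$. In each case of Assumption 4 it follows that $\|H'\mu_N\|^2=\Theta\mathfrak n$. Also $\vartheta^2\le\Theta\Delta\vartheta=\Theta\mathfrak n$. Therefore $\|P_HY^*\|^2=\Theta\mathfrak n$.

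In $\|Y^*\|^2$ we have $\mu_N'F=0$, and each of the following is $\Theta\mathfrak n$:

- $\|R-\bar Uz\|^2=O_P(\vartheta^2)$;
- $\Xi'F\ell=O_P(\sqrt{NT}d^2)$ and $\ell'F'(R-\bar Uz)=O_P(\sqrt Td\,\vartheta)$;
- $\mu_N'\bar Uz=O_P(\|\mu_N\|/\sqrt T)$;
- $(\Xi+\mu_N)'R$, by Lemma 6(b).

Finally, Lemma 6(a) gives $\Xi'\bar Uz=Th'z+O_P(\vartheta)$. We conclude that
$$NnQ=\|\Xi\|^2+T\|\ell\|^2-2Th'z+2\mu_N'\Xi+NnB+\Theta\mathfrak n.\tag{8}$$

**Step 3: the diagonal terms.** Put $\mathcal T_0=N\sqrt Td^2$, so that $\mathcal T_0\le\vartheta\Theta$. Since $\|J(0)\|\lesssim T^{-1/2}$,
$$\sum_i\|\xi_i\|^2=\sum_i\|U_ia_i\|^2-2J(0)'\Xi-N\|J(0)\|^2=\sum_i\|U_ia_i\|^2+o_P(\mathcal T_0).\tag{9}$$

Write $\bar a_i=\alpha_i+\gamma^*/T$. Then
$$\mathbb E\|U_ia_i\|^2=T\bar a_i'\Sigma_i\bar a_i+2\sigma_i\bar a_{i1}\mathbb E[\|\eta_i\|^2\phi_i]+\mathbb E[\|\eta_i\|^2\phi_i^2].$$
Lemmas 1(b) and 2(a), together with $A'h=-\ell$, give
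$$\sum_i\mathbb E\|U_ia_i\|^2+T\|\ell\|^2=Nn(\omega_T+\chi/T)+O(Nd^2).$$

For independent centred variables, the inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum Y_i|^{4/3}\le2\sum\mathbb E|Y_i|^{4/3}$. We apply it to the centred versions of $a_i'(U_i'U_i-T\Sigma_i)a_i=O_{L^{4/3}}(\sqrt Td_i^2)$. Their sum is $o_P(\mathcal T_0)$, because $\max_id_i=o(\sqrt Nd)$.

The random part of $Ta_i'\Sigma_ia_i$ is $2T\sigma_i\bar a_{i1}\phi_i+T\phi_i^2$. Combining it with $-2Th'z$ and using Lemma 1(c), we get
$$\sum_i\|U_ia_i\|^2+T\|\ell\|^2-2Th'z=Nn\Big(\omega_T+\frac\chi T\Big)+\sum_ip_i+o_P(\mathcal T_0+\sqrt{NT}d),\tag{10}$$
where $p_i=2T\varrho_i\phi_i+T(\phi_i^2-\mathbb E\phi_i^2)$. With $\Xi_{<i}=\sum_{j<i}\xi_j$, equations (8)–(10) yield
$$Nn\Big(Q-\omega_T-\frac\chi T-B\Big)=\sum_i\big\{2\xi_i'(\Xi_{<i}+\mu_N)+p_i\big\}+o_P(\vartheta\Theta).\tag{11}$$

**Step 4: the central limit theorem.** The summands in (11) are martingale differences. A martingale difference array has a standard normal limit if its conditional variances sum to $1+o_P(1)$ and Lindeberg's condition holds (Hall and Heyde, 1980, Corollary 3.1). By Lemma 1(b), Assumption 3.2 and $\|\mu_N\|\lesssim\mathcal T_0$,
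$$(NT)^2\Omega\asymp N^2Td^4+NTd^2+Nd^2\|\mu_N\|^2\asymp\vartheta^2\Theta^2 .$$

For Lindeberg's condition, (3) gives
$$\sum_i\mathbb E|\xi_i'(\Xi_{<i}+\mu_N)|^{8/3}\lesssim\Theta^{8/3}\sum_id_i^{8/3}=o\big((\vartheta\Theta)^{8/3}\big).$$
Likewise $\sum_i\mathbb E(T\varrho_i\phi_i)^4=o((NTd^2)^2)$. The variables $T(\phi_i^2-\mathbb E\phi_i^2)$ have uniformly integrable squares by Lemma 2(b), and $\vartheta\Theta\ge\sqrt N$. So the condition holds.

It remains to compute the conditional variance. By exchangeability over $t$, the matrices $\mathbb E[\eta_i\eta_i'\phi_i]$ and $\operatorname{Var}(\eta_i\phi_i)$ each have one eigenvalue along $\iota$ and one on its orthogonal complement. Lemma 2(b) determines the first. The traces in Lemma 2(a) then determine the second. Similarly, $\mathbb E\xi_ip_i$ is a multiple of $\iota$. With $\omega_i=\alpha_i'\Sigma_i\alpha_i+\kappa/(4T)$, normal moment formulas give, uniformly in $i$,
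$$\operatorname{Var}\xi_i=\omega_iI+\frac{\mu_3^2}{4T^2}\iota\iota'+o(d_i^2)\quad\text{in spectral norm},$$
$$\mathbb E\xi_ip_i=\Big\{-\mu_3\Big(\sigma_i\alpha_{i1}\varrho_i+\frac\kappa{4T}\Big)+o(d_i^2+\varrho_i^2)\Big\}\iota,$$
$$\mathbb Ep_i^2=\kappa T\varrho_i^2+\frac{\kappa^2}8+o(1+T\varrho_i^2).$$

The off-diagonal part of $\|\Xi_{<i}\|^2$ is $O_{L^2}(\mathcal T_0)$. Applying the von Bahr–Esseen inequality to its diagonal part gives
$$\max_i\mathbb E\Big|\,\|\Xi_{<i}\|^2-T\sum_{j<i}\omega_j\Big|=o(NTd^2).$$
For non-random $a$, we have $a'\Xi_{<i}=O_{L^2}(\sqrt Nd\|a\|)$. Hence the terms containing $\mu_N'\Xi_{<i}$ or $\iota'\Xi_{<i}$ contribute $o_P(\vartheta^2\Theta^2)$. Moreover, $\sum_i\omega_i=N\omega_T(1+o(1))$ and $\max_i\omega_i=o(N\omega_T)$. By Lemma 1(c), the conditional variances therefore sum to
$$2TN^2\omega_T^2+4N\omega_T\|\mu_N\|^2+\frac{N\mu_3^2(\iota'\mu_N)^2}{T^2}-4\mu_3N\omega_T\,\iota'\mu_N+\kappa NT\,\overline{\varrho^2}+\frac{N\kappa^2}8+o_P(\vartheta^2\Theta^2).$$

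Lemma 2(c) gives $\mu_3\iota'\mu_N=-N(\nu+o(1))/2$. Also
$$\mu_3^2(\iota'\mu_N)^2=T(\nu+o(1))\|\mu_N\|^2 .$$
Along subsequences with $\nu$ bounded away from zero, this follows from Lemma 2(c). Along subsequences with $\nu\to0$, it follows from Cauchy–Schwarz applied to $\iota'\mu_N=(M_0\iota)'\mu_N$.

Since $\|\mu_N\|^2=NnB$, the conditional variances sum to $(NT)^2\Omega(1+o_P(1))$. Together with (11), this proves the theorem. ∎

### A.3 Proofs of Proposition 1 and Corollaries 1 and 2

**Proof of Proposition 1.** We may assume $c\le1$. Take $m=q=0$, $r=1$, $F=\iota$ and $\lambda_i=\sigma_i=1$. Let $\eta_{it}$ be symmetric on $\{0,\pm a\}$ with unit variance and $P(\eta_{it}=0)=e^{-c/4}$. Assumptions 1–4 hold and $\omega=\chi=B=0$. It suffices to show that $Q\to\infty$ in probability.

The number $N_0$ of units with $\eta_i=0$ is binomial, with mean at least $N^{3/4}$. These units all have residual $\hat M\iota$, which is nonzero with probability tending to one. Their normalised residuals $\hat\varepsilon_i/\|\hat\varepsilon_i\|$ thus sum to a vector of length $N_0$. The number of units with $\eta_i=\pm a\iota$ is $o_P(N_0)$.

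Every other unit has $\|M_0\eta_i\|\ge a/\sqrt2$. We have $\hat\varepsilon_i=\hat M(\eta_i-\bar\eta)$, $\|\hat M-M_0\|\lesssim\|\bar\eta\|/\sqrt T$ and $\|\eta_i\|\le a\sqrt T$. So the normalised residuals of these units differ from $M_0\eta_i/\|M_0\eta_i\|$ by $O_P(\sqrt{T/N})$, uniformly in $i$. The latter vectors are independent and centred. These units therefore contribute $O_P(\sqrt{NT})=o_P(N^{3/4})$. Hence $Q=(1+o_P(1))N_0^2/N\to\infty$. ∎

**Proof of Corollary 1.** Part (a) follows from symmetry and Lemma 2(c). With an intercept, note that $M_0J(0)=0$, so $\sqrt n\|\mu\|\lesssim\|\operatorname{diag}P_0\|/T+T^{-3/2}$.

For (b), we have $G_i=\bar C^{-1}(C_i-L_i)$. Lemma 1 then gives $\|\alpha_i-\alpha_i^0\|\lesssim c_i^2/N$ and $\omega-\omega^0=O(1/N)$. The covariance matrix of $\xi_i-U_i\alpha_i^0$ has spectral norm $o(1)$, uniformly in $i$. So the two off-diagonal sums differ by $o_P(N\sqrt T)$. The diagonal terms in $CD^{JR}$ have variance $O(1/N)$. Thus
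$$CD^{JR}=k_{NT}(\omega^0-1)+\frac{k_{NT}}{Nn}\sum_{i\ne j}\xi_i'\xi_j+o_P(1).$$
By (11), $CD$ has the same expansion with $\omega+B$ in place of $\omega^0$, up to an additional $O_P(\sqrt B)$. Finally, $\sqrt B\le T^{-1/4}(1+\sqrt TB)$. ∎

**Proof of Corollary 2.** Lemma 1 gives $\omega+\overline{\varrho^2}\lesssim N^{-2}$ and $|\chi|\lesssim1/N$. Assumption 3.2 then implies $\kappa>0$, and symmetry gives $B=\nu=0$. Hence $\Omega\sim(\kappa/(4T))^2(2/N+2/T)$. When $T=o(N^{3/2})$, we also have $\omega+|\chi|/T=o(\sqrt\Omega)$. ∎

### A.4 Proof of Theorem 2

Under the additional hypotheses, $\Delta^2\sqrt T\to0$ and $\|\mu_N\|^2+T\|\ell\|^2=o(\mathcal T_0)$. In particular, $\mathfrak n=o_P(\sqrt Nd)$ and $\Theta\mathfrak n=o_P(\mathcal T_0)$. By (8) and (9),
$$NnQ=\sum_{i\ne j}\xi_i'\xi_j+\mathcal D+o_P(\mathcal T_0),\qquad \mathcal D=\sum_i\|U_ia_i\|^2-2Th'z .$$
By (10), $\mathcal D=Nn\omega_T(1+o_P(1))$. Step 4, with $\mu_N$ and $p_i$ deleted, shows that $\sum_{i\ne j}\xi_i'\xi_j/(N\sqrt{2T}\omega_T)\to_dN(0,1)$. It therefore suffices to prove
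$$Nn\hat\omega=\mathcal D+o_P(\mathcal T_0).\tag{12}$$

**The estimated coefficients.** The statistic $\hat\omega$ is unchanged if $[y_i,X_i]$ is replaced by $Z_i$ and $[\bar y,\bar X]$ by $\bar Z$. Thus
$$Nn\hat\omega=\sum_i\|\hat MV_i\hat\alpha_i\|^2,\qquad \hat\alpha_i=\hat w_i\hat b-\Big(1-\frac1T\Big)\hat\gamma,\qquad \hat\gamma=\frac1N\sum_i\hat w_iG_i\hat b+\frac{\operatorname{coef}(Y)}N .$$
Here (7) gives $H'Y^*=O_P(\vartheta)$. By (2) and (6),
$$\frac{\operatorname{coef}(Y)}N=-\frac{\mu_3A\bar f}{2T}+K\mathsf k+o_P(d/\sqrt T),\qquad \mathsf k=O_P(\Delta d).$$
Substituting (4) gives $\hat\alpha_i=\tilde a_i-\mathsf y+\mathsf r_i^*$, where
$$\tilde a_i=a_i+\delta_i\mathbf e/\sigma_i,\qquad \mathsf y=z/N+K\mathsf k=O_P(\Delta d).$$
The remainder $\mathsf r_i^*$ has three parts.

1. The terms due to $\mathsf r_i$, $\hat b-b$ and $(\phi_i+\delta_i)(b-\mathbf e)$ have sum of squares $O_P(\Delta^2d^2)$.
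2. The term due to $\theta$ is non-random, with sum of squares $O((Nd^2+1/N)/T^2)$.
3. The remaining terms form a vector common to all $i$, of order $o_P(d/\sqrt T)$. They include $(\hat\gamma-\gamma)/T$ and $N^{-1}\sum_i\delta_ig_i/\sigma_i$, the latter bounded by (5).

For the first part use $\max_i\|V_i\|=O_P(\sqrt N+\sqrt T)$, and for the others use $\mathbb E\|V_i\|^2\lesssim T$. This gives $\sum_i\|V_i\mathsf r_i^*\|^2=o_P(Nd^2)$. The main sum is $O_P(NTd^2)$. By Cauchy–Schwarz, deleting the $\mathsf r_i^*$ changes $Nn\hat\omega$ by $o_P(\mathcal T_0)$.

**The quadratic form.** On $\mathcal G$, equation (14) below gives $V_i'\hat MV_i-U_i'U_i=O_{L^2}(1+T/N)$. Since $\tilde a_i=O_{L^4}(d_i)$, replacing $V_i'\hat MV_i$ by $U_i'U_i$ costs $O_P((N+T)d^2)=o_P(\mathcal T_0)$. Hence
$$Nn\hat\omega=\sum_i\|U_i\tilde a_i\|^2-2\mathsf y'\sum_iU_i'U_i\tilde a_i+O_P(NT\Delta^2d^2)+o_P(\mathcal T_0).$$

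By Lemma 6(b), and because $\eta_i'J(0)=O_{L^2}(d_i)$,
$$\sum_i\|U_i\tilde a_i\|^2-\sum_i\|U_ia_i\|^2=2\sum_i\delta_i\eta_i'(\xi_i+J(0))+\sum_i\delta_i^2\|\eta_i\|^2=\Theta\mathfrak n .$$
By Lemma 6(a) and $T\sum_i\tau_i\lesssim\sqrt{NT}\vartheta$,
$$\sum_iU_i'U_i\tilde a_i=NTh+O_P(\sqrt{NT}\vartheta).$$
Since $K'h=0$, the cross term is $-2Th'z+O_P(NT\Delta^2d^2)$. Finally, $NT\Delta^2d^2=o(\mathcal T_0)$. This proves (12). ∎

### A.5 Auxiliary lemmas

**Lemma 1.**

*(a) $\bar G=I$, $\sum_iL_i=0$ and $\sum_iV_i=0$. Moreover,*
$$\|G_i\|\lesssim c_i,\qquad \|L_i\|\lesssim c_i/N,\qquad \|b-\mathbf e\|\lesssim1/N,\qquad \|\Psi_i-\Sigma_i\|+|s_i-\sigma_i|\lesssim c_i^2/N .$$

*(b) $h=-\bar C'\ell$ and $N\omega=\sum_i\alpha_i'\Sigma_i\alpha_i+\|\ell\|^2$. The quantities $\omega$, $\overline{\varrho^2}$ and $N^{-1}\sum_i\|\alpha_i\|^2$ are of exact order $N^{-1}\sum_i(w_i-\bar w)^2$, and $\|h\|+\|\ell\|\lesssim\sqrt\omega$. Under Assumption 3, $\omega_T\asymp d^2$ and $\max_i(d_i+|\varrho_i|)=o(\sqrt Nd)$.*

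*(c) $\sum_i(\varrho_i-\sigma_i\alpha_{i1}+h'g_i/\sigma_i)^2\lesssim d^2$ and $\sum_i\sigma_i\alpha_{i1}\varrho_i=N\omega+o(Nd^2)$.*

*(d) The matrices $[U_1,\dots,U_N]$ and $[V_1,\dots,V_N]$ have spectral norm $O_P(\sqrt N+\sqrt T)$.*

*Proof.* (a) The normal equations are $(\bar C'\bar C+\bar\Sigma/N)G_i=\bar C'C_i+\Sigma_i/N$. Averaging them gives the three identities. They also imply
$$G_i=AC_i+(N\bar C'\bar C+\bar\Sigma)^{-1}(\Sigma_i-\bar\Sigma AC_i),\qquad \bar C'L_i=-(\Sigma_i-\bar\Sigma G_i)/N,\tag{13}$$
which bounds $G_i$ and $L_i$. The remaining bounds follow from
$$\Psi_i=\Sigma_i-N^{-1}(\Sigma_iG_i+G_i'\Sigma_i-G_i'\bar\Sigma G_i)+L_i'L_i$$
and $\Sigma_i\mathbf e=\sigma_i^2\mathbf e$.

(b) We have $\ell=\sum_iw_iL_ib$, so (13) gives $h=-\bar C'\ell$. The formula for $N\omega$ follows from $\sum_iw_iv_i=\sum_iU_i\alpha_i+F\ell$.

Put $d_0^2=N^{-1}\sum_i(w_i-\bar w)^2$. Subtracting $\bar w$ from every $w_i$ changes neither $\alpha_i$ nor $\ell$. Hence $\|\alpha_i\|\lesssim|w_i-\bar w|+d_0$ and $\|\ell\|\lesssim d_0$. Since $\alpha_{i1}=w_i-\gamma_1$, we also have $\sum_i\|\alpha_i\|^2\ge Nd_0^2$. Thus $\omega\asymp d_0^2$.

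A direct calculation gives
$$\varrho_i=w_i(b'\Sigma_i\alpha_i-g_i'h+b'L_i'\ell),$$
so $|\varrho_i|\lesssim\|\alpha_i\|+c_id_0$. From $\sum_iv_i=0$ we get $\sum_is_i\varrho_i=0$, and therefore
$$\sum_is_i\alpha_{i1}\varrho_i=\sum_i(1-s_i\gamma_1)\varrho_i=N\omega .$$
Cauchy–Schwarz now gives $\overline{\varrho^2}\gtrsim d_0^2$. The last two claims follow from Assumption 3, because $s_i^2\mapsto w_i$ is bi-Lipschitz on the relevant range.

(c) Use the last two displays, part (a), and $\max_i|s_i-\sigma_i|\lesssim N^{-1/2}$.

(d) Latała (2005) shows that a matrix with independent centred entries $Y_{ij}$ has expected spectral norm at most a constant times
$$\max_i\Big(\sum_j\mathbb EY_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\mathbb EY_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\mathbb EY_{ij}^4\Big)^{1/4}.$$
Apply this to each of the $m+1$ variables, and use $\sum_i\mathbb E\|V_i-U_i\|^2\lesssim T$. ∎

**Lemma 2.** *Drop the index $i$ from $\eta_i,u_i,\pi_i,\phi_i$.*

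*(a) $\theta=O(1/T)$, $\phi=O_{L^4}(T^{-1/2})$ and $\phi=-u/2+O_{L^2}(1/T)$. Also*
$$\mathbb E[\|\eta\|^2\phi]=-\kappa/2+O(T^{-1/2}),\qquad \mathbb E[\|\eta\|^2\phi^2]=\kappa/4+O(1/T).$$

*(b) The pair $(\iota'\eta/\sqrt T,\sqrt T\phi)$ has uniformly integrable fourth powers. It converges in law to a centred normal pair with variances $1$ and $\kappa/4$ and covariance $-\mu_3/2$.*

*(c) $J(0)=-(\mu_3+o(1))\iota/(2T)$. For symmetric $P,\tilde P$ of bounded rank and norm,*
$$J(P)-J(\tilde P)=\frac{\mu_3}{2n}\operatorname{diag}(P-\tilde P)+O(T^{-3/2}\|P-\tilde P\|),$$
*where $\operatorname{diag}$ denotes the vector of diagonal entries. Furthermore,*
$$\sqrt n\,\mu=M_0J(P_0)+O(T^{-3/2})=-\frac{\mu_3}{2T}M_0\iota+o(T^{-1/2}).$$

*(d) $\sum_iJ(\Pi_i)=NJ(P_0)+\mathfrak n$ and $NM_0J(P_0)=\mu_N+\mathfrak n$.*

*Proof.* (a) We have $\mathbb Eu^2=\kappa/T+O(T^{-2})$, while $\mathbb Eu^3$ and $\mathbb Eu^4$ are $O(T^{-2})$. Put $\varphi=\psi(1+u)-1$, so $|\varphi|\lesssim|u|$. Taylor's theorem for $|u|\le1/2$, and boundedness of $\psi$ otherwise, give
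$$\varphi=-\frac u2+O(u^2),\qquad \varphi^2=\frac{u^2}4-\frac{3u^3}8+O(u^4),\qquad u\varphi^2=\frac{u^3}4+O(u^4).$$
Now use $\|\eta\|^2=T+nu$.

(b) Convergence in law follows from (a) and the ordinary central limit theorem. The first coordinate is $O_{L^8}(1)$. For the second, $T^2\mathbb Eu^4\to3\kappa^2$, which is the fourth moment of the limit of $\sqrt Tu$. So $T^2u^4$ is uniformly integrable, and $|\phi|\lesssim|u|+1/T$.

(c) By exchangeability, $J(0)=\mathbb E[\eta\phi]$ is a multiple of $\iota$, and (b) identifies the multiple. A spectral decomposition gives $\pi(P)=O_{L^4}(\|P\|/T)$ when $P$ has bounded rank. Thus
$$\psi(1+u-\pi(P))-\psi(1+u-\pi(\tilde P))=\tfrac12\pi(P-\tilde P)+O_{L^2}(T^{-3/2}\|P-\tilde P\|).$$
The formula for $J(P)-J(\tilde P)$ follows from Bessel's inequality and $\mathbb E[\eta\pi(P)]=\mu_3\operatorname{diag}(P)/n$.

Let $S=\|M_0\eta\|^2/n$. Lemma 4 gives $\mathbb E[M_0\eta\,\psi(S)]=\sqrt n\mu+O(\sqrt Te^{-cT})$ for some $c>0$. Also $1+u-\pi(P_0)=S-(m+1-r)/n$. If $r<m+1$, this shift changes $\psi(S)$ by a constant plus $O_{L^2}(T^{-3/2})$. It therefore changes the expectation by $O(T^{-3/2})$. If $r=m+1$, there is no shift.

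(d) Under symmetry, $J\equiv0$ and $\mu=0$. Otherwise the second claim follows from the preceding paragraph. Indeed $N\sqrt Te^{-cT}=O(\Delta)$, and $NT^{-3/2}=o(\sqrt{N/T})$ when $N=o(T^2)$.

For the first claim, (c) gives $\sum_i\|J(\Pi_i)-J(\Pi(x))\|=O_P(\sqrt N/T)=\mathfrak n$. If $r=m+1$, then $\Pi(x)-P_0=O_P(N^{-1/2})$, which suffices. In general, (1) gives
$$\Pi(x)-P_0=xK(K'\bar\Sigma K)^{-1}K'x'+O_P(N^{-1/2}+T^{-1/2}).$$
The fourth powers of the row norms of $x$ sum to $O_P(1/T)$. Hence $N\|J(\Pi(x))-J(P_0)\|=O_P(\sqrt N/T+NT^{-3/2})$, which is $\mathfrak n$ when $N=o(T^2)$. ∎

**Lemma 3.**

*(a) Let $Y_i$ be square-integrable functions of $U_1,\dots,U_N$ with $\mathbb E_iY_i=0$. For $j\neq i$, let $Y_i^{j}$ not depend on $U_j$. Then*
$$\mathbb E\Big\|\sum_iY_i\Big\|^2\le\sum_i\mathbb E\|Y_i\|^2+\sum_{i\ne j}\mathbb E\|Y_i-Y_i^{j}\|^2 .$$

*(b) $\delta_i=O_{L^4}(\tau_i)$, $|\mathbb E_i\delta_i|\lesssim T^{-3/2}$ and $\mathbb E_i[\phi_i\delta_i]=O_{L^2}(\tau_i/T)$. If $t_i=O_{L^4}(\bar t_i)$ is a function of $U_i$ alone, then*
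$$\sum_i(t_i\delta_i-\mathbb E_i[t_i\delta_i])=O_{L^2}\Big(\big(\textstyle\sum_i\bar t_i^{\,2}\tau_i^2\big)^{1/2}\Big).$$

*Proof.* (a) The operators $\nabla_j=I-\mathbb E_j$ are commuting orthogonal projections in $L^2$, and $\nabla_iY_i=Y_i$. Hence
$$\langle Y_i,Y_j\rangle=\langle\nabla_jY_i,\nabla_iY_j\rangle\le\tfrac12\big(\mathbb E\|\nabla_jY_i\|^2+\mathbb E\|\nabla_iY_j\|^2\big).$$
Now use $\nabla_jY_i=\nabla_j(Y_i-Y_i^j)$.

(b) Regard $\delta_i$ as a function of $\eta_i$ and of a non-random matrix $\tilde x$ in place of $x_i$. Its $L^4$ norm is $O(\tau_i(1+\|\tilde x\|))$, and as a map into $L^4$ it is Lipschitz in $\tilde x$ with constant $O(\tau_i)$. Deleting unit $j$ changes $x_i$ by $O_{L^8}(N^{-1/2})$. So $t_i\delta_i$ is $O_{L^2}(\bar t_i\tau_i)$, and it changes by $O_{L^2}(\bar t_i\tau_i/\sqrt N)$ under the deletion. Part (a) gives the last claim.

Conditionally on the other units, the proof of Lemma 2(c) shows that $\delta_i=\pi_i(\Pi_i)/2+\zeta_i+O_{L^2}(T^{-3/2})$. The first two terms have conditional mean zero. Moreover,
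$$\mathbb E_i[u_i\pi_i(\Pi_i)]=\frac{\kappa\operatorname{tr}\Pi_i}{n^2},\qquad \mathbb E_i[u_i\zeta_i]=\frac{\mu_3\,\iota'x_ig_i}{n\sigma_i\sqrt{NT}},$$
and $\iota'x_i=O_{L^2}(1)$. Together with $\phi_i=-u_i/2+O_{L^2}(1/T)$, this proves the remaining bounds. ∎

The next lemma is a standard small-ball estimate; see Rudelson and Vershynin (2015) for general versions.

**Lemma 4.** *For each fixed $l\ge1$ there is $c>0$ such that, for large $T$ and every subspace $\mathcal L\subset\mathbb R^T$ of dimension at most $l$,*
$$P\{\operatorname{dist}^2(\eta_i,\mathcal L)\le cT\}\le e^{-cT}.$$

*Proof.* Let $\tilde\eta$ be an independent copy of $\eta=\eta_i$. The square of the probability is at most $P\{\operatorname{dist}^2(\eta-\tilde\eta,\mathcal L)\le4cT\}$. Choose $c'>0$ with $P(|\eta_t-\tilde\eta_t|\ge c')\ge2c'$. By Hoeffding's inequality, the set $I$ of such $t$ has at least $c'T$ elements outside an exponentially small event.

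Given the absolute differences, their signs on $I$ form a Rademacher vector $\epsilon$. Restricting to $I$ and rescaling coordinates shows that the distance is at least $c'\operatorname{dist}(\epsilon,\mathcal L')$, where $\dim\mathcal L'\le l$. For an orthonormal basis $(o_k)$ of $\mathcal L'$,
$$\operatorname{dist}^2(\epsilon,\mathcal L')=|I|-\sum_k(o_k'\epsilon)^2 .$$
By Hoeffding's inequality again, this is at least $|I|/2$ except with probability $2le^{-|I|/(4l)}$. ∎

**Lemma 5.** *On $\mathcal G$,*
$$\begin{aligned}V_i'\hat MV_i={}&U_i'U_i+T(\Psi_i-\Sigma_i)-U_i'\Pi_iU_i-\sqrt{T/N}\,(U_i'x_iG_i+G_i'x_i'U_i)\\&+O_{L^2}\big(c_i^2(\sqrt T/N+1/\sqrt N)\big).\end{aligned}\tag{14}$$
*Moreover, (4) holds.*

*Proof.* **Cross-products.** Expand $V_i'V_i-T\Psi_i$ using $\bar U=\sqrt{T/N}x_i+U_i/N$. One obtains $U_i'U_i-T\Sigma_i$ and the terms in $x_i$ displayed in (14). The rest consists of the centred versions of
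$$U_i'U_iG_i/N,\qquad U_i'FL_i,\qquad G_i'\bar U'\bar UG_i,\qquad G_i'\bar U'FL_i$$
and their transposes. Each is $O_{L^2}(c_i^2\sqrt T/N)$.

The normal equations give $\mathbb EH'V_i=0$, and independence gives $\mathbb EH_i'U_i=0$. We may therefore centre each term on the right of
$$H'V_i-H_i'U_i=(H-H_i)'U_i-\sqrt{T/N}H'xG_i+H'FL_i .$$
The centred terms are $O_{L^4}(N^{-1/2})$, $O_{L^4}(c_iN^{-1/2})$ and $O_{L^4}(c_i/N)$. Also $H_i'U_i=O_{L^8}(1)$. On $\mathcal G$,
$$\|(H'H)^{-1}-(H_i'H_i)^{-1}\|\lesssim\|x-x_i\|=O_{L^8}(N^{-1/2}).$$
It follows that $V_i'P_HV_i=U_i'\Pi_iU_i+O_{L^2}(c_i^2/\sqrt N)$ on $\mathcal G$. This proves (14).

**Slopes.** Call an array *small* if its sum of squared norms over $i$ is $O_P(\Delta^2/T)$. Put $\hat\Psi_i=V_i'\hat MV_i/n$. By (14), up to a small array,
$$\hat\Psi_i=\Psi_i+n^{-1}(U_i'U_i-T\Sigma_i)-\mathcal P_i,$$
where
$$n\mathcal P_i=U_i'\Pi_iU_i-\operatorname{tr}(\Pi_i)\Sigma_i+\sqrt{T/N}\,(U_i'x_iG_i+G_i'x_i'U_i).$$
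We have $\mathbb E_i\mathcal P_i=0$ and $\mathcal P_i=O_{L^2}(\tau_i)$. Deleting another unit changes $\mathcal P_i$ by $O_{L^2}(\tau_i/\sqrt N)$. Lemma 3(a) then gives $N^{-1}\sum_i(\hat\Psi_i-\Psi_i)=O_P((NT)^{-1/2})$. Since $\hat b$ and $b$ minimise the corresponding quadratic forms, $\hat b-b=O_P((NT)^{-1/2})$.

**Variances.** Because $(\hat b-b)'\Sigma_i\mathbf e=0$, on the event $\|\hat b-b\|\le1$ we have
$$|\hat b'\hat\Psi_i\hat b-b'\hat\Psi_ib|\lesssim\|\hat b-b\|\big(\|\hat\Psi_i-\Sigma_i\|+1/N+\|\hat b-b\|\big).$$
This is small, since $\sum_i\|\hat\Psi_i-\Sigma_i\|^2=O_P(N/T+1/N)$. By Lemma 1(a), replacing $U_ib$ by $\varepsilon_i$ and $s_i$ by $\sigma_i$ in the centred terms also produces small errors. So does replacing $\sqrt T/n$ by $T^{-1/2}$ in the term containing $x_i$. Hence, up to a small array,
$$\hat s_i^2/s_i^2=1+u_i-\pi_i(\Pi_i)-2\zeta_i.\tag{15}$$

**Inversion.** Since $V_i=O_{L^8}(\sqrt T)$, equation (2) gives $\max_i\|\operatorname{coef}(Z_i\hat b)\|=O_P(N^{5/8})$. Now $\hat\varepsilon_i$ equals $\{1-\operatorname{coef}(Z_i\hat b)_1/N\}\varepsilon_i$ plus an element of
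$$\mathcal L_i=\operatorname{span}\Big(D,\,F,\,E_i,\,\bar E,\,\sum_{j\ne i}\varepsilon_j\Big).$$
This space has bounded dimension and is independent of $\eta_i$. Lemma 4, a union bound and $\log N=o(T)$ show that $\min_i\hat s_i^2/s_i^2\ge t_0$ with probability tending to one.

On this event, $\hat w_i=w_i\psi(\hat s_i^2/s_i^2)$. Insert (15) and linearise in $\zeta_i$. The linearisation error is
$$O\big(|\zeta_i|(|u_i|+|\pi_i(\Pi_i)|+|\zeta_i|)\big)=O_{L^2}\big(c_i/(\sqrt NT)\big),$$
which is small. Thus $\hat w_i=w_i+w_i(\theta+\phi_i+\delta_i)$ up to a small array. Replacing the second $w_i$ by $1/\sigma_i$ is another small change, and (4) follows. ∎

**Lemma 6.**

*(a) $\sum_iU_i'\xi_i=NTh+O_P(\sqrt{NT}\vartheta)$, $\ x'\Xi=\sqrt{NT}h+O_P(\vartheta)$ and $H'(\Xi+F\ell)=O_P(\vartheta)$.*

*(b) $R=O_P(\vartheta)$, $\ \sum_i\delta_i\eta_i'\xi_i=\Theta\mathfrak n$ and $(\Xi+\mu_N)'R=\Theta\mathfrak n$.*

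*Proof.* (a) By Hölder's inequality,
$$U_i'\xi_i=T\Sigma_i\alpha_i+T\sigma_i\phi_i\mathbf e+O_{L^2}(\sqrt Td_i).\tag{16}$$
Summing over $i$ gives the first claim. Independence gives $\sum_{i\ne j}U_j'\xi_i=O_{L^2}(N\sqrt Td)$, and the second claim follows.

For the third, $D_0'\Xi$, $f'\Xi$ and $x'F\ell$ are all $O_P(\vartheta)$. The only other terms in $H'(\Xi+F\ell)$ are, up to $O_P(\vartheta)$, equal to $\sqrt T(\ell+A'h)$ and $\sqrt{NT}K'h$. Both vanish because $h=-\bar C'\ell$.

(b) Apply Lemma 3(b) with $t_i=\eta_i$ and with $t_i=\mu_N'\eta_i$. This gives $R=O_P(\vartheta)$ and $\mu_N'R=O_P(\|\mu_N\|\vartheta/\sqrt T)=\Theta\mathfrak n$.

By (16), $\eta_i'\xi_i=Tt_i+O_{L^2}(\sqrt Td_i)$, now with $t_i=\sigma_i\alpha_{i1}+\phi_i=O_{L^4}(d_i)$. Lemma 3(b) gives
$$T\sum_i(t_i\delta_i-\mathbb E_i[t_i\delta_i])=O_P(\sqrt{NT}d\,\Delta),\qquad T\,\mathbb E_i[t_i\delta_i]=O_{L^2}(\sqrt Td_i\tau_i).$$
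Since $\sqrt T\sum_id_i\tau_i\lesssim\sqrt Nd\,\vartheta=\Theta\mathfrak n$, the second claim follows.

The vector $\mathbb E_i[\eta_i\delta_i]$ is independent of $\xi_i$, so Bessel's inequality gives $\xi_i'\mathbb E_i[\eta_i\delta_i]=O_{L^2}(d_i\tau_i)$. Therefore $\sum_i\xi_i'R_i=\Theta\mathfrak n$.

It remains to bound $\sum_iY_i$, where $Y_i=(\Xi-\xi_i)'R_i$ and $\mathbb E_iY_i=0$. By (3), $\Xi-\xi_i=O_{L^{8/3}}(\sqrt{NT}d)$. Condition on the other units, use the bounds on $\delta_i$ from the proof of Lemma 3(b), and apply Hölder's inequality with $3/8+1/8=1/2$. This gives $Y_i=O_{L^2}(\sqrt{NT}d\,\tau_i)$. By the same argument, deleting unit $j$ from both $\Xi$ and $x_i$ changes $Y_i$ by $O_{L^2}(\sqrt T(d_j+d)\tau_i)$. Lemma 3(a) now yields
$$\sum_iY_i=O_P\Big(\sqrt{NT}d\,\big(\textstyle\sum_i\tau_i^2\big)^{1/2}\Big)=O_P(\Theta\vartheta/\sqrt T)=\Theta\mathfrak n .\qquad∎$$
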